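\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal zero bias bounds for products of normal random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we obtain zero bias bounds of optimal order for approximation by the product $Z$ of $n\geq3$ independent standard normal random variables. Let $W$ have mean zero and variance one, and lie within Wasserstein distance $\delta$ of its zero bias transform of order $n$. As $\delta\to0$, the largest possible Wasserstein distance between $W$ and $Z$ is of order $\delta$ for $n=3$, of order $\delta\log(1/\delta)$ for $n=4$, and of order $\{\delta(\log(1/\delta))^{-(n-3)/2}\}^{1-\cos(2\pi/n)}$ for $n\geq5$. We also find the optimal order for the Kolmogorov distance, and we settle Gaunt's problem of bounding the solution of the product normal Stein equation. For $n=3,4$ the solution and its derivatives are bounded. For $n\geq5$ a bounded solution exists only for test functions in a subspace of codimension $4\lfloor(n-1)/4\rfloor$, which we identify.
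\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05, 60E10; Secondary 34E05

\section{Introduction}

One way of applying Stein's method \cite{stein} is to view the target law as the fixed point of a distributional transformation, and to show that approximate fixed points are close to the target. For the normal law, the transformation is the zero bias transformation of Goldstein and Reinert \cite{gr}. If $W$ has mean zero and variance one, its zero bias transform $W^{*(1)}$ is defined by $\E Wf(W)=\E f'(W^{*(1)})$, and for $X\sim N(0,1)$ one has (see Goldstein \cite{goldstein})
\begin{equation}\label{normal}
\dW(W,X)\leq2\,\dW(W,W^{*(1)}).
\end{equation}
Here $\dW$ is the Wasserstein distance. We determine what becomes of (\ref{normal}) when $X$ is replaced by a product of $n$ independent normal variables.

\subsection{The product normal distribution and its Stein equation}

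Let $Z$ be the product of $n$ independent $N(0,1)$ random variables; other variances are handled by rescaling. The density $p$ of $Z$ is even, and is positive and continuous away from the origin. It satisfies
\begin{equation}\label{pasym}
p(x)\asymp\begin{cases}(1+|\log x|)^{n-1}, & 0<x\leq1,\\[2pt]
x^{1/n-1}\exp(-\frac n2x^{2/n}), & x\geq1\end{cases}
\end{equation}
(see \cite{springer} and \cite[Section 1.1]{gaunt}). With $Tf(x)=xf'(x)$ and $A_nf(x)=x^{-1}T^nf(x)$, Gaunt \cite{gaunt} obtained the Stein equation
\begin{equation}\label{stein}
A_nf(x)-xf(x)=\tilde h(x),\qquad \tilde h=h-\E h(Z).
\end{equation}
For $n=2$ he bounded the solution and its first four derivatives. This case belongs to the variance-gamma family, for which further bounds are given in \cite{dgv} and \cite{gauntvg}. The case $n\geq3$ was posed as an open problem in \cite[Section 2.3.2]{gaunt}. Since then, Azmoodeh, Gasbarra and Gaunt \cite{agg} have shown that the operator in (\ref{stein}) characterises the law of $Z$ for $3\leq n\leq8$, under side conditions on the random variable. We know of no bounds for the solution when $n\geq3$.

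Theorem \ref{thmstein} settles the problem. For $n=3,4$, bounds of the expected form hold. For $n\geq5$ they fail: there are smooth, compactly supported $h$ for which (\ref{stein}) has no bounded solution, nor even one of polynomial growth. We describe all bounded continuous $h$ for which a bounded solution exists, and we bound the solution for these $h$.

\subsection{The zero bias transformation of order $n$}

Let $W$ have mean zero and variance one. Its zero bias transform of order $n$, introduced in \cite{gaunt} and denoted here by $W^*$, is defined by $\E Wf(W)=\E A_nf(W^*)$. Let $V_j$ be a product of $j$ independent $U(0,1)$ variables, independent of everything else, with $V_0=1$. By \cite[Propositions 3.2 and 3.3]{gaunt},
\begin{equation}\label{star}
\E\varphi(W^*)=\E[W^2\varphi(V_nW)]
\end{equation}
whenever either side exists, and $Z^*$ has the same law as $Z$. In particular $(-W)^*$ has the law of $-W^*$, and $\E|W^*|=2^{-n}\E|W|^3$. Moreover $W^*$ has a density, which for $x>0$ equals
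\begin{equation}\label{stardens}
\frac1{(n-1)!}\E\big[W(\log(W/x))^{n-1}\mathbf 1(W>x)\big].
\end{equation}

The general approximation theorem of \cite{gaunt}, Theorem 4.1 there, states that
\begin{equation}\label{gauntbound}
|\E h(W)-\E h(Z)|\leq\|(A_nf)'\|\,\E|W-W^*|
\end{equation}
for any coupling of $W$ and $W^*$, where $f$ solves (\ref{stein}). The norm on the right was shown to be finite only for $n\leq2$. For $n=2$, Wasserstein and Kolmogorov bounds were later obtained in \cite[Section 4]{gauntvg}, the former being linear in $\E|W-W^*|$. The bounds available for larger $n$ (\cite[Section 5]{gaunt}, \cite{gauntfn}, \cite{gs}) avoid (\ref{stein}), and require $W$ to be a function of normalised sums.

Our main result makes no structural assumption on $W$. Put
\begin{equation}\label{alpha}
\alpha=1-\cos(2\pi/n),\qquad\gamma=(n-3)/2,
\end{equation}
let $\Omega_n(0)=0$, and for $\delta>0$ define the increasing function
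\begin{equation}\label{Omega}
\Omega_n(\delta)=\begin{cases}\delta, & n=3,\\ \delta\log(\e+1/\delta), & n=4,\\ \big\{\delta\,(\log(\e+1/\delta))^{-\gamma}\big\}^{\alpha}, & n\geq5.\end{cases}
\end{equation}
Theorems \ref{thmmain} and \ref{thmopt} together show that, for $0<\delta\leq1$,
\begin{equation}\label{summary}
\sup\big\{\dW(W,Z):\ \E W=0,\ \E W^2=1,\ \dW(W,W^*)\leq\delta\big\}\asymp\Omega_n(\delta).
\end{equation}
So the analogue of (\ref{normal}) holds for $n=3$, fails by one logarithm for $n=4$, and fails by a power for $n\geq5$. For example, the optimal order for $n=6$ is $\delta^{1/2}(\log(1/\delta))^{-3/4}$. We obtain the corresponding statement for the Kolmogorov distance as well; there the change of behaviour comes between $n=6$ and $n=7$. Our constants depend only on $n$, but we do not compute them.

The reason for these rates is that, for $n\geq5$, the map (\ref{star}) has rapidly decaying \emph{signed} fixed points. These oscillate and have heavier tails than $p$. They obstruct the solution of (\ref{stein}), so any bound must exploit the positivity of the law of $W$. The exponent $\alpha$ measures how much of an oscillating fixed point can be hidden beneath $p$.

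Several ingredients have precedents. Asymptotic analysis is used in \cite{agg} to exclude unwanted solutions of a differential equation for the characteristic function; we work with the density of $W^*$, and quantitatively. The use of positivity to remove oscillating solutions is in the spirit of the Bohr--Mollerup theorem. Our extremal examples resemble Stieltjes' oscillating perturbations in the moment problem, where the same threshold occurs: Berg \cite{berg} showed that $|X|^s$ is determined by its moments if and only if $s\leq4$.

\subsection{Outline of the paper}

In Section 2 we study the adjoint of the Stein equation, and use it to decide when (\ref{stein}) has a bounded solution and to bound that solution. In Section 3 we prove the Wasserstein and Kolmogorov bounds. In Section 4 we show that their orders are optimal. Appendix A contains the elementary facts from analysis that we need.

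\vspace{3mm}

\emph{Notation.} From now on $n\geq3$. The letters $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$. We write $\|\cdot\|$ for the supremum norm, and $C_b^k(\R)$ for the functions whose derivatives of orders $0,\ldots,k$ are bounded and continuous. For random variables with distribution functions $F$ and $G$, we have $\dW=\int|F-G|$ and $\dK=\|F-G\|$. Coordinates in $\mathbb C^n$ are indexed by $0,\ldots,n-1$, and $\mathbf e_0,\ldots,\mathbf e_{n-1}$ is the standard basis. Results of \cite{gaunt} are numbered as in its arXiv version of March 2016.

\section{The product normal Stein equation}

\subsection{The adjoint equation}

The equation adjoint to (\ref{stein}) is
\begin{equation}\label{adj}
(-T)^nq(x)=x^2q(x),\qquad x>0.
\end{equation}
Applying (\ref{stardens}) to $Z$ and differentiating, we find that
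\begin{equation}\label{pder}
(-T)^kp(x)=\frac1{(n-1-k)!}\int_x^\infty t(\log(t/x))^{n-1-k}p(t)\dd t,\qquad0\leq k\leq n-1,
\end{equation}
and that $p$ solves (\ref{adj}). Let $\mathcal Q$ be the space of real solutions of (\ref{adj}) that decay faster than every power of $x$ as $x\to\infty$.

Throughout the paper we use the variables
\[
r=x^{2/n},\qquad u=nr/2,\qquad\text{so that}\qquad T=r\frac{\mathrm d}{\mathrm du},\qquad\frac{\mathrm dx}x=\frac{\mathrm du}r.
\]
The point $x=1$ corresponds to $u_0=n/2$. To a solution $q$ of (\ref{adj}) we attach the vector $z^q(u)$ with coordinates $z^q_k=r^{n-2-k}(-T)^kq$. Since $x^2=r^n$, equation (\ref{adj}) is equivalent to
\begin{equation}\label{system}
z'(u)=(-P+u^{-1}B)z(u).
\end{equation}
Here $(Pz)_k=z_{k+1}$, with indices taken modulo $n$, and $B$ is diagonal with entries $B_{kk}=n-2-k$.

The letter $\omega$ will always denote an $n$-th root of unity. Put $v_\omega=(1,\omega,\ldots,\omega^{n-1})^{\mathsf T}$ and
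\[
R=\{\omega:\re\omega>0\},\qquad R_0=R\setminus\{1\},\qquad N=2|R_0|=4\lfloor(n-1)/4\rfloor.
\]
Note that $R_0$ is empty for $n=3,4$, and that $\re\omega\leq1-\alpha$ for every $\omega\neq1$.

\begin{lemma}\label{lemfund}
The system (\ref{system}) has a basis of solutions $\psi_\omega=z^{q_\omega}$ such that
\begin{equation}\label{psi}
\psi_\omega(u)=u^\gamma\e^{-\omega u}(v_\omega+o(1)),\qquad u\to\infty,
\end{equation}
$\psi_{\bar\omega}=\overline{\psi_\omega}$, and $q_1$ is a positive multiple of $p$. Let $\ell_\omega(u)$ be the rows of the inverse of the matrix with columns $\psi_\omega(u)$. Then, for $u\geq u_0$,
\begin{equation}\label{psil}
|\psi_\omega(u)|\leq Cu^\gamma\e^{-u\re\omega},\qquad|\ell_\omega(u)|\leq Cu^{-\gamma}\e^{u\re\omega}.
\end{equation}
For $0\leq k\leq n$,
\begin{equation}\label{qbound}
|T^kq_\omega(x)|\leq\begin{cases}C(1+|\log x|)^{n-1}, & 0<x\leq1,\\ Cu^{k-(n-1)/2}\e^{-u\re\omega}, & x\geq1.\end{cases}
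\end{equation}
Finally, $\mathcal Q$ consists of the real elements of the span of $\{q_\omega:\omega\in R\}$, and so has dimension $|R|$.
\end{lemma}

\begin{proof}
We have $Pv_\omega=\omega v_\omega$. In the orthogonal basis $(v_\omega)$, every diagonal entry of $B$ equals $n^{-1}\sum_k(n-2-k)=\gamma$. Lemma \ref{lemlev} therefore gives solutions satisfying (\ref{psi}). As the system is real, they can be chosen with $\psi_{\bar\omega}=\overline{\psi_\omega}$. The matrix with columns $u^{-\gamma}\e^{\omega u}\psi_\omega(u)$ converges to an invertible matrix. Hence the $\psi_\omega$ form a basis and (\ref{psil}) holds. The bound (\ref{qbound}) follows from Lemma \ref{lemzero} for $x\leq1$ and from (\ref{psil}) for $x\geq1$; for $k=n$ we use (\ref{adj}).

If $z$ solves (\ref{system}), the coefficient of $\psi_\omega$ in $z$ is the constant $\ell_\omega(u)z(u)$. By (\ref{pasym}) and (\ref{pder}), $|z^p(u)|\leq Cu^C\e^{-u}$. Letting $u\to\infty$ shows that $\ell_\omega z^p=0$ for $\omega\neq1$. So $p$ is a multiple of $q_1$, and the multiple is positive because $p>0$.

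If $q\in\mathcal Q$, then by (\ref{adj}) and (\ref{interp}) the vector $z^q$ decays faster than every power of $u$. Hence $\ell_\omega z^q=0$ when $\re\omega\leq0$. Conversely, (\ref{qbound}) shows that $q_\omega$ decays faster than every power when $\omega\in R$.
\end{proof}

\subsection{Bounds for the solution}

By a solution of (\ref{stein}) we mean a function in $C^n(\R\setminus\{0\})$ that satisfies the equation for $x\neq0$. For bounded continuous $h$, put
\[
a_h=-\int_0^\infty\tilde h(x)p(x)\dd x\Big/\int_0^\infty xp(x)\dd x,
\]
and consider the conditions
\begin{equation}\label{orth}
\int_0^\infty\big(\tilde h(\pm x)\pm a_hx\big)q(x)\dd x=0\qquad\text{for all }q\in\mathcal Q\text{ and both signs}.
\end{equation}

\begin{theorem}\label{thmstein}
Let $h:\R\to\R$ be bounded and continuous.

(i) Equation (\ref{stein}) has a solution satisfying $|f(x)|\leq K(1+|x|)^K$ for some $K$ if and only if (\ref{orth}) holds. There is at most one such solution.

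(ii) If $n=3$ or $n=4$, then (\ref{orth}) holds for every $h$. If $n\geq5$, then (\ref{orth}) is equivalent to $N$ linear conditions on $h$, and these are independent on $C_c^\infty(\R)$.

(iii) If (\ref{orth}) holds, then the solution in (i) extends to a function in $C^1(\R)$, and
\begin{equation}\label{factors}
\|f\|+\|f'\|+\|xf'(x)\|+\|xf''(x)\|\leq C\|\tilde h\|.
\end{equation}
If also $h\in C_b^k(\R)$ with $k\geq1$, then $f\in C^{k+1}(\R)$ and, with $C_{n,k}$ depending only on $n$ and $k$,
\begin{equation}\label{higher}
\|f^{(k+1)}\|\leq\|(A_nf)^{(k)}\|\leq C_{n,k}\Big(\|\tilde h\|+\sum_{j=1}^k\|h^{(j)}\|\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: solutions that are bounded near the origin.} For continuous $g$, let $G_jg(x)=x\E g(xV_j)$, as in \cite[Lemma 2.1]{gaunt}. Then $TG_j=G_{j-1}$ for $j\geq1$, and $G_0g(x)=xg(x)$. For $a\in\R$ consider the equation
\begin{equation}\label{volt}
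f=a+G_ng,\qquad g(x)=\tilde h(x)+xf(x).
\end{equation}
The operator $f\mapsto G_n(xf)$ preserves positivity on $[0,\infty)$ and sends $x^j$ to $x^{j+2}/(j+2)^n$. Its $k$-th iterate therefore has norm at most $X^{2k}/(2^kk!)^n$ on $C[-X,X]$. So (\ref{volt}) has a unique continuous solution $f_a$, and this function solves (\ref{stein}). Since $T^kf_a=G_{n-k}g$ for $1\leq k\leq n$, we have
\begin{equation}\label{near0}
|f_a(x)|+\sum_{k=1}^n|x^{-1}T^kf_a(x)|\leq C(|a|+\|\tilde h\|),\qquad0<|x|\leq1.
\end{equation}

Conversely, let $f$ solve (\ref{stein}) on $(0,\infty)$ and be bounded near $0$, and put $g=\tilde h+xf$. Then $T^n(f-G_ng)=0$. So $f-G_ng$ is a polynomial in $\log x$ that is bounded near $0$, and hence is constant. Thus $f=f_a$ on $(0,\infty)$ for some $a$.

The function $-f_a(-x)$ solves (\ref{volt}) with $\tilde h(x)$ and $a$ replaced by $\tilde h(-x)$ and $-a$. This reflection transfers each statement on $(0,\infty)$ to $(-\infty,0)$.

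\emph{Step 2: necessity and uniqueness.} For $f=f_a$ and a solution $q$ of (\ref{adj}), put
\[
J_q(x)=\sum_{k=0}^{n-1}T^kf(x)\,(-T)^{n-1-k}q(x),\qquad x>0.
\]
The sum obtained by applying $T$ telescopes to $qT^nf-f(-T)^nq=x\tilde hq$. Thus
\begin{equation}\label{lagrange}
J_q'(x)=\tilde h(x)q(x).
\end{equation}
If $q\in\mathcal Q$, then $(-T)^{n-1}q(x)=\int_x^\infty tq(t)\dd t$. So (\ref{qbound}) and (\ref{near0}) give $J_q(0+)=a\int_0^\infty xq(x)\dd x$, and hence
\begin{equation}\label{Jinf}
J_q(\infty)=\int_0^\infty(\tilde h(x)+ax)q(x)\dd x,\qquad q\in\mathcal Q.
\end{equation}

Suppose that $f$ is a solution as in (i). On $(0,\infty)$ it equals some $f_a$. By (\ref{stein}) and (\ref{interp}), each $T^kf$ with $k\leq n$ has polynomial growth. Hence $J_q(\infty)=0$ for all $q\in\mathcal Q$. Taking $q=p$ gives $a=a_h$, and then (\ref{orth}) follows with the plus sign.

On $(-\infty,0)$ we have $f=f_{a'}$ for some $a'$, and reflection gives $\int_0^\infty(\tilde h(-x)-a'x)q(x)\dd x=0$ for all $q\in\mathcal Q$. Since $\E\tilde h(Z)=0$, the choice $q=p$ gives $a'=a_h$. This proves that (\ref{orth}) is necessary and that $f=f_{a_h}$.

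\emph{Step 3: sufficiency and proof of (\ref{factors}).} Assume (\ref{orth}), let $f=f_{a_h}$, and note that $|a_h|\leq C\|\tilde h\|$. Regard $J_\omega=J_{q_\omega}$ as a function of $u\geq u_0$. By (\ref{near0}), (\ref{lagrange}) and (\ref{qbound}),
\[
|J_\omega(u_0)|\leq C\|\tilde h\|,\qquad\Big|\frac{\mathrm dJ_\omega}{\mathrm du}\Big|=\frac xr|\tilde hq_\omega|\leq C\|\tilde h\|u^{-1/2}\e^{-u\re\omega}.
\]
For $\omega\in R$ we have $J_\omega(\infty)=0$ by (\ref{Jinf}), and we integrate from $\infty$. For the other roots we integrate from $u_0$. Let $\tau=1$ if $4$ divides $n$, which is when $\re\omega=0$ occurs, and let $\tau=0$ otherwise. In all cases we obtain
\[
|J_\omega(u)|\leq C\|\tilde h\|u^{\tau-1/2}\e^{-u\re\omega}.
\]
Now $J_\omega=\sum_kr^{1-k}T^kf\cdot(\psi_\omega)_{n-1-k}$. Hence $r^{1-k}T^kf$ is coordinate $n-1-k$ of the row vector $\sum_\omega J_\omega\ell_\omega$, and (\ref{psil}) gives
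\[
|T^kf(x)|\leq C\|\tilde h\|\,x^{2(k+\tau)/n-1},\qquad x\geq1,\quad0\leq k\leq n-1.
\]
For every $n\geq3$ we have $2(1+\tau)\leq n$ and $2+\tau\leq n$. Since $xf'=Tf$ and $xf''=(T^2f-Tf)/x$, the last bound, together with (\ref{near0}) and reflection, proves (\ref{factors}). This also completes the proof of (i).

\emph{Step 4: higher derivatives.} We iterate, in a similar spirit to \cite{dgv}. With $g=A_nf=\tilde h+xf$, we have $f'(x)=\E g(xV_{n-1})$, so $f\in C^1(\R)$. By induction, $h\in C^k(\R)$ implies that $g\in C^k(\R)$ and $f\in C^{k+1}(\R)$, with
\begin{equation}\label{fk}
f^{(k+1)}(x)=\E[V_{n-1}^kg^{(k)}(xV_{n-1})],\qquad g^{(k)}=h^{(k)}+xf^{(k)}+kf^{(k-1)}.
\end{equation}
The first formula gives the first inequality in (\ref{higher}). The second formula and (\ref{factors}) give
\begin{equation}\label{g12}
\|g^{(k)}\|\leq\|h^{(k)}\|+C\|\tilde h\|,\qquad k=1,2.
\end{equation}
For $k\geq3$, put $\varphi(x)=\E[V_{n-2}^{k-2}g^{(k-2)}(xV_{n-2})]$. By (\ref{fk}), $x^{k-1}f^{(k-1)}(x)=\int_0^xt^{k-2}\varphi(t)\dd t$. Differentiating gives $xf^{(k)}+(k-1)f^{(k-1)}=\varphi$. Hence
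\[
\|g^{(k)}\|\leq\|h^{(k)}\|+\|\varphi\|+\|f^{(k-1)}\|\leq\|h^{(k)}\|+2\|g^{(k-2)}\|,
\]
and (\ref{higher}) follows by induction.

\emph{Step 5: proof of (ii).} For $q=p$, both conditions in (\ref{orth}) hold, by the definition of $a_h$ and because $\E\tilde h(Z)=0$. Extend $p$ to a basis of $\mathcal Q$. The other $|R_0|$ basis elements and the two signs give $N$ linear functionals $\Lambda_1,\ldots,\Lambda_N$, with $|\Lambda_ih|\leq C\|\tilde h\|$, such that (\ref{orth}) says that every $\Lambda_ih$ vanishes. For $n=3,4$ we have $N=0$.

Consider those $h\in C_c^\infty(\R\setminus\{0\})$ that are orthogonal to $p$ on each half-line. For such $h$ we have $\tilde h=h$ and $a_h=0$, so the functionals reduce to $\int_0^\infty h(\pm x)q(x)\dd x$. These are independent, because the basis of $\mathcal Q$ is linearly independent.
\end{proof}

\subsection{An application of Theorem \ref{thmstein}}

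For $n=3,4$, inequality (\ref{g12}) bounds the norms $\|(A_nf)'\|$ and $\|(A_nf)''\|$ that appear in \cite[Theorem 4.1]{gaunt}. For $n\geq5$, a linear bound is recovered by controlling finitely many further expectations.

\begin{corollary}\label{corlin}
There are $\varphi_1,\ldots,\varphi_N\in C_c^\infty(\R)$, depending only on $n$, with the following property. If $W$ has mean zero, variance one and $\E|W|^3<\infty$, and $h\in C_b^1(\R)$, then
\[
|\E h(W)-\E h(Z)|\leq\big(\|h'\|+C\|\tilde h\|\big)\dW(W,W^*)+C\|\tilde h\|\sum_{i=1}^N|\E\varphi_i(W)-\E\varphi_i(Z)|.
\]
The sum is empty for $n=3,4$.
\end{corollary}

\begin{proof}
Choose $\varphi_j\in C_c^\infty(\R)$ with $\Lambda_i\varphi_j=\mathbf 1(i=j)$, and put $h_0=h-\sum_i(\Lambda_ih)\varphi_i$. Then $h_0$ satisfies (\ref{orth}), and we have $\|\tilde h_0\|\leq C\|\tilde h\|$ and $\|h_0'\|\leq\|h'\|+C\|\tilde h\|$. Let $f$ and $g$ be as in (\ref{volt}) for $h_0$, with $a=a_{h_0}$. As $\E W=0$, we have $\E Wf(W)=\E[W^2g(V_nW)]=\E g(W^*)$. Hence $\E h_0(W)-\E h_0(Z)=\E g(W)-\E g(W^*)$, and the result follows from (\ref{g12}).
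\end{proof}

\section{Zero bias bounds for a general $n$}

We now prove the main bound. The argument does not pass through the Stein equation. It treats the density of $W^*$ as an approximate solution of (\ref{adj}).

\begin{theorem}\label{thmmain}
Let $n\geq3$, and let $W$ have mean zero and variance one. If $\dW(W,W^*)\leq\delta<\infty$, then
\[
\dW(W,Z)+\dK(W^*,Z)\leq C\,\Omega_n(\delta).
\]
\end{theorem}

\begin{proof}
The left-hand side is at most $3$ and $\Omega_n$ is increasing, so we may assume that $\delta$ is smaller than a constant depending on $n$. We may also assume that $\delta>0$, since the case $\delta=0$ follows by taking a limit. As $\dW(W,W^*)$ is finite, so are $\E|W^*|$ and $\E|W|^3$.

Write $\eta=\Omega_n(\delta)$, and let $L$ be the largest solution of
\begin{equation}\label{Ldef}
L^\gamma\e^{-L}=\delta.
\end{equation}
Then $L\asymp\log(1/\delta)$, and so
\begin{equation}\label{etas}
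\delta\leq C\eta\quad(n\geq3),\qquad\delta L\leq C\eta\quad(n\geq4),\qquad\e^{-\alpha L}\asymp\eta\quad(n\geq5).
\end{equation}

\emph{Step 1: a perturbed system.} For $x>0$, put $S(x)=\PP(W>x)$, $S^*(x)=\PP(W^*>x)$ and $\xi=S-S^*$. Thus $\int_0^\infty|\xi|\leq\delta$. Define
\[
y_k(x)=\frac1{(n-1-k)!}\E\big[W(\log(W/x))^{n-1-k}\mathbf 1(W>x)\big],\qquad0\leq k\leq n-1.
\]
These functions are non-negative, and $y_0$ is the density of $W^*$ by (\ref{stardens}). Fubini's theorem gives
\begin{equation}\label{yint}
y_k(x)=\int_x^\infty y_{k+1}(t)\frac{\mathrm dt}t,\qquad0\leq k\leq n-2.
\end{equation}
The function $y_{n-1}(x)=xS(x)+\int_x^\infty S$ may have jumps. We therefore replace it by the locally absolutely continuous function
\begin{equation}\label{yhat}
\hat y(x)=y_{n-1}(x)-x\xi(x)=xS^*(x)+\int_x^\infty S(t)\dd t.
\end{equation}
Almost everywhere, we then have
\begin{equation}\label{ysys}
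-Ty_k=y_{k+1}\quad(k\leq n-3),\qquad-Ty_{n-2}=\hat y+x\xi,\qquad-T\hat y=x^2y_0+x\xi.
\end{equation}
Put $z_k=r^{n-2-k}y_k$ for $k\leq n-2$, and $z_{n-1}=\hat y/r$. Then (\ref{ysys}) becomes
\[
z'=(-P+u^{-1}B)z+b,\qquad b=-\frac{x\xi}r\big(\mathbf e_{n-2}+r^{-1}\mathbf e_{n-1}\big).
\]
Since $\mathrm du=r\dd x/x$, we have $\int_{u_0}^\infty|b|\dd u\leq2\delta$. When $W=Z$ we have $\xi=0$ and $z=z^p$, by (\ref{pder}). Quantities belonging to this case carry a superscript $Z$.

For $t\geq1$ and $j\leq n$ we have $(\log t)^j\leq Ct\leq Ct^2$. The first inequality and $\E W^2=1$ give $|z(u_0)|\leq C$. The second gives $y_k(x)\leq Cx^{-2}\E|W|^3$. Also $\hat y(x)\to0$ as $x\to\infty$, because $W$ and $W^*$ are integrable. Hence $z(u)\to0$ as $u\to\infty$.

\emph{Step 2: variation of constants.} We have $(\ell_\omega z)'=\ell_\omega b$. If $\omega\notin R$, then $\ell_\omega$ is bounded, by (\ref{psil}) and because $\gamma\geq0$. So $\ell_\omega z\to0$ for these roots. Consequently
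\begin{equation}\label{decomp}
z(u)=\sum_{\omega\in R}c_\omega\psi_\omega(u)+\rho(u),
\end{equation}
where $c_\omega=\ell_\omega(u_0)z(u_0)$ satisfies $|c_\omega|\leq C$ and $c_{\bar\omega}=\overline{c_\omega}$, and
\[
\rho(u)=\sum_{\omega\in R}\psi_\omega(u)\int_{u_0}^u\ell_\omega(v)b(v)\dd v-\sum_{\omega\notin R}\psi_\omega(u)\int_u^\infty\ell_\omega(v)b(v)\dd v.
\]
In both sums, (\ref{psil}) bounds $|\psi_\omega(u)||\ell_\omega(v)|$ by $C(u/v)^\gamma\e^{-|u-v||\re\omega|}$. In the first sum $u/v\leq1+u-v$ and $\re\omega>0$, while in the second $u/v\leq1$. These kernels are therefore bounded. When $n=3$, no root is purely imaginary, so they are also integrable in $u$, uniformly in $v$. Thus
\begin{equation}\label{rho}
\sup_{u\geq u_0}|\rho(u)|\leq C\delta,\qquad\text{and}\qquad\int_{u_0}^\infty|\rho(u)|\dd u\leq C\delta\quad\text{if }n=3.
\end{equation}

\emph{Step 3: positivity.} We claim that
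\begin{equation}\label{coef}
|c_\omega|\leq C\eta,\qquad\omega\in R_0.
\end{equation}
There is nothing to prove unless $n\geq5$. Let $s_0$ be as in Lemma \ref{lemosc}. For $\omega\in R_0$ put $a_\omega=c_\omega L^\gamma\e^{-\omega L}$, and let $a=\max_{\omega\in R_0}|a_\omega|$. For $0\leq s\leq s_0$, the terms $c_1\psi_1$ and $\rho$ in (\ref{decomp}) are at most $C\delta$ in norm at $u=L+s$, by (\ref{psil}), (\ref{Ldef}) and (\ref{rho}). Since $z_0\geq0$, formula (\ref{psi}) gives
\[
\sum_{\omega\in R_0}a_\omega\e^{-\omega s}\geq-C\delta-\epsilon(L)a,\qquad0\leq s\leq s_0.
\]
Here $\epsilon(L)\geq0$ depends only on $n$ and $L$, and tends to $0$ as $L\to\infty$. Lemma \ref{lemosc} now gives $a\leq C\delta+C\epsilon(L)a$. As $\delta$ is small, it follows that $a\leq C\delta$. Hence
\[
|c_\omega|\leq C\delta L^{-\gamma}\e^{L\re\omega}=C\e^{-L(1-\re\omega)}\leq C\e^{-\alpha L},
\]
which proves (\ref{coef}).

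Define $\lambda\in\R$ by $c_1\psi_1=\lambda z^p$, so that $|\lambda|\leq C$, and put $\Delta=z-\lambda z^p$. From (\ref{etas}), (\ref{decomp}), (\ref{rho}) and (\ref{coef}),
\begin{equation}\label{Delta}
\sup_{u\geq u_0}|\Delta(u)|\leq C\eta,\qquad\int_{u_0}^{L'}|\Delta(u)|\dd u\leq C\eta,
\end{equation}
where $L'=\infty$ if $n=3$, and $L'=L$ if $n\geq4$.

\emph{Step 4: the region $x\geq1$.} Put $H=y_{n-1}-\lambda y_{n-1}^Z=r\Delta_{n-1}+x\xi$, and let $X$ be the value of $x$ at which $u=L'$. By (\ref{Delta}),
\[
\int_1^X|H(x)|\frac{\mathrm dx}x\leq\int_{u_0}^{L'}|\Delta_{n-1}(u)|\dd u+\delta\leq C\eta.
\]
If $n\geq4$, we use positivity again to treat $x>X$. By (\ref{yint}), and since $z_{n-2}=y_{n-2}$,
\[
\int_X^\infty|H(x)|\frac{\mathrm dx}x\leq y_{n-2}(X)+|\lambda|y_{n-2}^Z(X)\leq|\Delta_{n-2}(L)|+2|\lambda||z^p(L)|\leq C\eta.
\]
The last step uses $|z^p(L)|\leq CL^\gamma\e^{-L}=C\delta$.

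Fubini's theorem gives $S(x)=y_{n-1}(x)/x-\int_x^\infty t^{-2}y_{n-1}(t)\dd t$, and the same identity holds for $Z$. Thus $D=S-\lambda S^Z$ satisfies
\[
\int_1^\infty|D(x)|\dd x\leq2\int_1^\infty|H(x)|\frac{\mathrm dx}x\leq C\eta.
\]
Let $D^*=S^*-\lambda S^Z=D-\xi$. By (\ref{yhat}), $xD^*(x)=r\Delta_{n-1}(u)-\int_x^\infty D$. Since $r\leq x$ for $x\geq1$, we get $|D^*(x)|\leq C\eta$ there.

\emph{Step 5: the region $x\leq1$.} Let
\[
Y=(y_0,\ldots,y_{n-2},\hat y)-\lambda(y_0^Z,\ldots,y_{n-2}^Z,\hat y^Z).
\]
By (\ref{ysys}), $Y$ satisfies the system of Lemma \ref{lemzero} with $\beta=x\xi(\mathbf e_{n-2}+\mathbf e_{n-1})$, and $Y(1)=\Delta(u_0)$. Therefore $|y_0(x)-\lambda p(x)|\leq C\eta(1+|\log x|)^{n-1}$ on $(0,1]$. This bound is integrable, and $(D^*)'=-(y_0-\lambda p)$, so $|D^*|\leq C\eta$ on $(0,1]$ as well. Since $D=D^*+\xi$, we have shown that
\begin{equation}\label{half}
\int_0^\infty|\PP(W>x)-\lambda\PP(Z>x)|\dd x+\sup_{x\geq0}|\PP(W^*>x)-\lambda\PP(Z>x)|\leq C\eta.
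\end{equation}

\emph{Step 6: normalisation.} The same argument applied to $-W$ gives (\ref{half}) for $-W$ and $-W^*$, with some constant $\lambda'$. As $W^*$ has no atom at zero, taking $x=0$ in the two suprema gives $|\lambda+\lambda'-2|\leq C\eta$. As $\E W=0$, the integrals of $\PP(W>x)$ and $\PP(-W>x)$ over $(0,\infty)$ are equal, so $|\lambda-\lambda'|\leq C\eta$. Hence $\lambda$ and $\lambda'$ are both within $C\eta$ of $1$. We may therefore replace them by $1$ in the two versions of (\ref{half}), and adding these proves the theorem.
\end{proof}

Taking $\delta=0$ shows that, for every $n\geq3$, the law of $Z$ is the only fixed point of the transformation among laws with mean zero and variance one.

A standard smoothing argument (compare \cite{gauntvg} and \cite{gl}) turns the estimate for $\dK(W^*,Z)$ into one for $\dK(W,Z)$. For $\delta>0$ define
\[
\Omega_n^{\mathrm K}(\delta)=\begin{cases}\big\{\delta(\log(\e+1/\delta))^{n-1}\big\}^{1/2}, & 3\leq n\leq6,\\ \Omega_n(\delta), & n\geq7.\end{cases}
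\]

\begin{corollary}\label{corK}
Let $W$ and $\delta>0$ be as in Theorem \ref{thmmain}. For any coupling of $W$ and $W^*$, and any $t>0$,
\begin{equation}\label{Kgen}
\dK(W,Z)\leq C\,\Omega_n(\delta)+Ct(\log(\e+1/t))^{n-1}+\PP(|W-W^*|>t).
\end{equation}
In particular, $\dK(W,Z)\leq C\,\Omega_n^{\mathrm K}(\delta)$.
\end{corollary}

\begin{proof}
By (\ref{pasym}), an interval of length $t$ has probability at most $Ct(\log(\e+1/t))^{n-1}$ under the law of $Z$. Also
\[
\PP(W^*\leq x-t)-\PP(|W-W^*|>t)\leq\PP(W\leq x)\leq\PP(W^*\leq x+t)+\PP(|W-W^*|>t).
\]
Theorem \ref{thmmain} now gives (\ref{Kgen}).

For the last assertion we may assume that $\delta\leq1$. Take a coupling with $\E|W-W^*|\leq\delta$, and let $t^2=\delta(\log(\e+1/\delta))^{1-n}$. By Markov's inequality, the last two terms of (\ref{Kgen}) are at most $C\{\delta(\log(\e+1/\delta))^{n-1}\}^{1/2}$. Up to constants, this dominates $\Omega_n(\delta)$ for $n\leq6$, since $\alpha\geq1/2$ for $n=5,6$. It is dominated by $\Omega_n(\delta)$ for $n\geq7$, since then $\alpha<1/2$.
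\end{proof}

\section{Optimality of the bounds}

\begin{theorem}\label{thmopt}
Let $n\geq3$ and $0<\delta\leq1$.

(i) There is a symmetric $W$ of variance one with $\dW(W,W^*)\leq\delta$ and $\dW(W,Z)\geq c\,\Omega_n(\delta)$.

(ii) There is a symmetric $W$ of variance one with $\dW(W,W^*)\leq\delta$ and $\dK(W,Z)\geq c\,\Omega_n^{\mathrm K}(\delta)$.
\end{theorem}

For $n\geq4$ we add to $p$ a small multiple of an oscillating solution of (\ref{adj}), cut off before it overtakes $p$. Let $\zeta=\e^{2\pi\mathrm i/n}$ and $q=\re q_\zeta$, and recall that $\re\zeta=1-\alpha$.

\begin{lemma}\label{lemcons}
Let $n\geq4$. There is $\varepsilon_0>0$, depending only on $n$, such that the following holds for all large $L$, with $\varepsilon=\varepsilon_0\e^{-\alpha L}$. There is a symmetric $W$ of variance one such that
\[
\dW(W,W^*)\leq CL^\gamma\e^{-L},
\]
and whose density equals $(1-2\varepsilon M)p(x)+\varepsilon q(x)$ for those $x>0$ with $u\leq L$. Here $M$ is a constant with $|M|\leq CL^{n/2}$.
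\end{lemma}

\begin{proof}
Let $I=\{x>0:L\leq u\leq L+1\}$, an interval of length $|I|\asymp L^{n/2-1}$, and put
\[
A=L^{-(n-1)/2}\e^{-(1-\alpha)L},\qquad\mathcal Lw=x^{-2}(-T)^nw-w.
\]
Fix a smooth function $\chi_0$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Fix also a smooth function $\phi_0\geq0$, not identically zero, supported in $(0,1)$. Put $\chi(x)=\chi_0(u-L)$ and $\phi(x)=\phi_0(u-L)$.

On $I$ we have $|T^k\chi|+|T^k\phi|\leq CL^k$ for $k\leq n$, and $x^2\asymp L^n$. Recall that $\mathcal Lq=0$. By (\ref{qbound}) and Leibniz's rule, $\mathcal L(\chi q)$ and $\mathcal L\phi$ vanish outside $I$ and satisfy
\[
|\mathcal L(\chi q)|\leq CA,\qquad|\mathcal L\phi|\leq C.
\]
The adjoint of $-T$ with respect to $\mathrm dx$ is $T+1$, and $(T+1)x^{-2}=-x^{-2}$. Hence, for large $L$,
\[
\int_0^\infty\mathcal L\phi\dd x=\int_I\phi(x)\big((-1)^nx^{-2}-1\big)\dd x\leq-c|I|.
\]
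We can therefore choose $\kappa$, with $|\kappa|\leq CA$, so that $w=\chi q+\kappa\phi$ satisfies $\int_0^\infty\mathcal Lw\dd x=0$.

Put $\nu=x^{-2}(-T)^nw=w+\mathcal Lw$. Then $\nu=q$ for $u\leq L$, $|\nu|\leq CA$ on $I$, and $\nu=0$ for $u\geq L+1$. By (\ref{pasym}) and (\ref{qbound}),
\begin{equation}\label{nup}
|\nu(x)|\leq C\e^{\alpha L}p(x),\qquad x>0.
\end{equation}
Since $w$ vanishes for large $x$, integrating $(-T)^nw=x^2\nu$ from infinity gives
\begin{equation}\label{wnu}
w(x)=\frac1{(n-1)!}\int_x^\infty t(\log(t/x))^{n-1}\nu(t)\dd t.
\end{equation}
By Fubini's theorem and the choice of $\kappa$,
\[
\int_0^\infty x^2\nu(x)\dd x=\int_0^\infty w(x)\dd x=\int_0^\infty\nu(x)\dd x=:M.
\]
As $w$ is integrable on $(0,1]$, is bounded by $C$ on $[1,\infty)$, and vanishes for $u\geq L+1$, we have $|M|\leq CL^{n/2}$.

By (\ref{nup}), we can fix $\varepsilon_0$ so that $\varepsilon|\nu|\leq p/4$. Then $2\varepsilon|M|\leq1/4$, and the function
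\[
(1-2\varepsilon M)p(x)+\varepsilon\nu(|x|),\qquad x\in\R\setminus\{0\},
\]
is positive and even, with integral one and second moment one. Let $W$ have this density. By (\ref{stardens}) and (\ref{wnu}), $W^*$ has density $(1-2\varepsilon M)p(x)+\varepsilon w(|x|)$. The two densities differ by $\varepsilon(\mathcal Lw)(|x|)$. Now $\mathcal Lw$ is supported in $I$, has integral zero, and is bounded by $CA$. Hence
\[
\dW(W,W^*)=2\varepsilon\int_I\Big|\int_x^\infty\mathcal Lw(t)\dd t\Big|\dd x\leq C\varepsilon A|I|^2\leq CL^\gamma\e^{-L}.\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmopt}.} Since $\Omega_n$ and $\Omega_n^{\mathrm K}$ are bounded on $(0,1]$, it suffices to treat small $\delta$.

\emph{Part (i) for $n=3$.} Let $Y$ be uniform on $\{-1,1\}$. Let the law of $W$ be the mixture of the laws of $Y$ and $Z$ with weights $\delta/2$ and $1-\delta/2$. As (\ref{star}) is linear in the law of $W$, we have $\dW(W,W^*)=\frac\delta2\dW(Y,Y^*)\leq\delta$. On the other hand, $\dW(W,Z)=\frac\delta2\dW(Y,Z)\geq c\delta$.

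\vspace{2mm}

In the next two cases, take $W$ from Lemma \ref{lemcons}, with $L$ chosen so that the bound $CL^\gamma\e^{-L}$ of that lemma equals $\delta$. Then $L\asymp\log(1/\delta)$. If $h$ is bounded and supported in $\{x>0:u\leq L\}$, then
\begin{equation}\label{test}
\E h(W)-\E h(Z)=\varepsilon\int_0^\infty hq\dd x-2\varepsilon M\int_0^\infty hp\dd x.
\end{equation}

\emph{Part (i) for $n=4$.} Here $\alpha=1$, $\gamma=1/2$, $r=u/2$ and $x=u^2/4$. By (\ref{psi}), $q=4u^{-3/2}(\cos u+o(1))$. Choose zeros $u_1\in[L/2,L/2+\pi]$ and $u_2\in[L-\pi,L]$ of the cosine. Let $h(x)=u\cos u$ when $x>0$ and $u_1\leq u\leq u_2$, and let $h(x)=0$ otherwise. Then $h$ is Lipschitz with constant at most $3$, and
\[
\int_0^\infty hq\dd x=2\int_{u_1}^{u_2}u^{1/2}\cos u\,(\cos u+o(1))\dd u\geq cL^{3/2}.
\]
Also $|M\int_0^\infty hp\dd x|\leq CL^C\e^{-L/2}$, which tends to $0$. So (\ref{test}) gives $\dW(W,Z)\geq cL^{3/2}\e^{-L}\asymp\delta L\asymp\Omega_4(\delta)$.

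\emph{Part (i) for $n\geq5$, and part (ii) for $n\geq7$.} The functions $p$ and $q$ are linearly independent solutions of (\ref{adj}), so they are linearly independent on $(1,2)$. Fix $h\in C_c^\infty(1,2)$, depending only on $n$, with $\int hp=0$ and $\int hq=1$. By (\ref{test}),
\begin{equation}\label{fixedh}
\E h(W)-\E h(Z)=\varepsilon_0\e^{-\alpha L}\asymp\Omega_n(\delta).
\end{equation}
The left-hand side is at most $\|h'\|\dW(W,Z)$, and also at most $\dK(W,Z)\int|h'|$. Both assertions follow.

\emph{Part (ii) for $3\leq n\leq6$.} For small $t>0$, let $m=\PP(|Z|\leq t)$, so that $m\asymp t(\log(1/t))^{n-1}$. Let $s^2=\E[Z^2\mid|Z|\leq t]$, with $s>0$. Put $W=s\operatorname{sgn}(Z)$ if $|Z|\leq t$, and $W=Z$ otherwise. Then $W$ is symmetric, has variance one, and satisfies $\dW(W,Z)\leq tm$. Applying (\ref{star}) to $1$-Lipschitz functions that vanish at $0$ gives $\dW(W^*,Z^*)\leq2t^3m$. Since $Z^*$ has the law of $Z$, we get $\dW(W,W^*)\leq3tm$.

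Choose $t$ so that $3tm=\delta$. Then $\log(1/t)\asymp\log(1/\delta)$, and $m^2\asymp\delta(\log(1/\delta))^{n-1}$. As $W$ has an atom of mass $m/2$ and $Z$ has no atoms, $\dK(W,Z)\geq m/4\geq c\,\Omega_n^{\mathrm K}(\delta)$. \hfill$\square$

\begin{remark}
\emph{The function $h$ in (\ref{fixedh}) does not depend on $\delta$. So for $n\geq5$ there is a single smooth, compactly supported test function for which (\ref{gauntbound}) fails whatever finite constant is put in place of $\|(A_nf)'\|$. In particular, the sum in Corollary \ref{corlin} cannot be dropped. For $n=4$, that corollary gives a linear bound for bounded Lipschitz test functions, so the logarithm in $\Omega_4$ comes only from test functions with large supremum norm.}
\end{remark}

\appendix

\section{Auxiliary results}

\subsection{Linear differential equations}

We use the following special case of Levinson's theorem \cite[Chapter 3, Theorem 8.1]{cl}.

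\begin{lemma}\label{lemlev}
Let $M_0$ be an $n\times n$ matrix with distinct eigenvalues $\mu_j$ and eigenvectors $v_j$. Let $M_1$ be a matrix whose diagonal entries in the basis $(v_j)$ all equal $\gamma$. Then $z'=(M_0+u^{-1}M_1)z$ has, for each $j$, a solution with $u^{-\gamma}\e^{-\mu_ju}z(u)\to v_j$ as $u\to\infty$.
\end{lemma}

The eigenvalues of $M_0+u^{-1}M_1$ are $\mu_j+\gamma/u+O(u^{-2})$. So the real part of the difference of any two of them either has a non-zero limit or is integrable at infinity, and the dichotomy condition of Levinson's theorem holds.

We also use the inequality
\begin{equation}\label{interp}
|T^k\varphi(x)|\leq C\sup_{x\leq t\leq\e x}\big(|\varphi(t)|+|T^n\varphi(t)|\big),\qquad x>0,\quad0\leq k\leq n,
\end{equation}
for $\varphi\in C^n(0,\infty)$. In the variable $\log x$, this is the usual bound for intermediate derivatives on an interval of length one.

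\begin{lemma}\label{lemzero}
Let $Y:(0,1]\to\mathbb C^n$ be locally absolutely continuous, and suppose that almost everywhere
\[
-TY=(Y_1,\ldots,Y_{n-1},x^2Y_0)^{\mathsf T}+\beta.
\]
Then
\[
|Y(x)|\leq C(1+|\log x|)^{n-1}\Big(|Y(1)|+\int_0^1|\beta(t)|\frac{\mathrm dt}t\Big),\qquad0<x\leq1.
\]
\end{lemma}

\begin{proof}
In the variable $s=-\log x$, the system reads $\mathrm dY/\mathrm ds=EY+\e^{-2s}Y_0\mathbf e_{n-1}+\beta$, where $E$ is a nilpotent matrix. The norm of $\e^{sE}$ is at most $C(1+s)^{n-1}$. Let $K$ be the last factor in the asserted bound, and put $\varphi(s)=(1+s)^{1-n}|Y(\e^{-s})|$. Variation of constants gives
\[
\varphi(s)\leq CK+C\int_0^s\e^{-2t}(1+t)^{n-1}\varphi(t)\dd t,
\]
and Gronwall's inequality gives $\varphi\leq CK$.
\end{proof}

\subsection{Oscillating exponential sums}

\begin{lemma}\label{lemosc}
Let $n\geq5$. There is $s_0>0$, depending only on $n$, with the following property. If $F(s)=\sum_{\omega\in R_0}a_\omega\e^{-\omega s}$, where $a_{\bar\omega}=\overline{a_\omega}$, and if $F\geq-\theta$ on $[0,s_0]$ for some $\theta\geq0$, then $\max_{\omega\in R_0}|a_\omega|\leq C\theta$.
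\end{lemma}

\begin{proof}
No element of $R_0$ is real. For $\omega\in R_0$, put
\[
k_\omega(s)=\e^{s\re\omega}\,\mathbf 1\big(0\leq s\leq2\pi/|\operatorname{Im}\omega|\big),
\]
so that $\int k_\omega(s)\e^{-\omega s}\dd s=0$. Let $k$ be the convolution of all the $k_\omega$. Then $k$ is non-negative, is supported in an interval $[0,s_0]$, and is positive in its interior. Its Laplace transform vanishes at every $\omega\in R_0$, so $\int kF=0$. Therefore
\[
\int k|F|=2\int k\max(-F,0)\leq2\theta\int k.
\]
The exponentials $\e^{-\omega s}$ are linearly independent on $(0,s_0)$. So the left-hand side is a norm on the finite-dimensional space of coefficient vectors $(a_\omega)$, and it is equivalent to the maximum norm.
\end{proof}

\end{document}
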